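\documentclass[reqno,10pt,centertags]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\R}{{\mathbb R}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator*{\slim}{s-lim}

\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[A Short Proof of Weak Convergence of Spectral Shift Functions]
{A Short Proof of Weak Convergence of Spectral Shift Functions
in One Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Gesztesy and Nichols that, for an
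integrable potential and any separated self-adjoint boundary conditions, the
spectral shift function on $(0,R)$ tends weakly to its half-line counterpart
as $R\to\infty$.

The proof combines a cutoff estimate for the Green's function at one negative
energy with Krein's bounds on the spectral shift function in terms of rank and
trace norm. It also removes all continuity assumptions on the test functions:
the limit exists in the weak topology of $L^1(\R;(\lambda^2+1)^{-1}d\lambda)$.
\end{abstract}

\maketitle

\section{Introduction} \label{s1}

This note concerns the infinite volume limit of spectral shift functions in one
dimension. Let $V\in L^1((0,\infty);dx)$ be real-valued, and let $\xi_R$ be the
spectral shift function of the pair $(-d^2/dx^2+V,\,-d^2/dx^2)$ on $(0,R)$, with
fixed separated self-adjoint boundary conditions. Let $\xi_\infty$ be the
corresponding function on the half-line. We give a short proof of
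\begin{equation} \label{1.1}
\lim_{R\to\infty}\int_\R\frac{\xi_R(\lambda)\,d\lambda}{\lambda^2+1}\,f(\lambda)
=\int_\R\frac{\xi_\infty(\lambda)\,d\lambda}{\lambda^2+1}\,f(\lambda)
\end{equation}
for every bounded measurable function $f$ on $\R$.

We first review earlier work, using the same symbols in higher dimensions, where
$(0,R)$ is replaced by a large box. Some averaging in $\lambda$ is unavoidable,
because $\xi_R$ takes only integer values while $\xi_\infty$ in general does
not. In dimensions two and higher, Kirsch \cite{Ki87} found in 1987 that
$\xi_R(\lambda)$ can even be unbounded in $R$ for each $\lambda>0$. In 1995,
Geisler, Kostrykin, and Schrader \cite{GKS95} used the Feynman--Kac formula to
obtain
\begin{equation} \label{1.2}
\lim_{R\to\infty}\int_{-\infty}^{\lambda_0}\xi_R(\lambda)\,d\lambda
=\int_{-\infty}^{\lambda_0}\xi_\infty(\lambda)\,d\lambda,\quad\lambda_0\in\R,
\end{equation}
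for potentials of Birman--Solomyak class $\ell^1(L^2)$ in three dimensions. On
the half-line, Borovyk and Makarov \cite{BM12} showed in 2009, by means of phase
shifts and oscillation theory, that
\begin{equation} \label{1.3}
\lim_{R\to\infty}\int_\R\xi_R(\lambda)\,d\lambda\,h(\lambda)
=\int_\R\xi_\infty(\lambda)\,d\lambda\,h(\lambda)
\end{equation}
for continuous $h$ of compact support, provided $(1+x)V(x)$ is integrable.
Hislop and M\"uller \cite{HM10} gave a short Feynman--Kac proof of \eqref{1.3}
in any dimension, for nonnegative perturbations of compact support. All these
results concern Dirichlet boundary conditions.

General integrable potentials and general separated boundary conditions were
treated in 2011 by Gesztesy and Nichols. Their principal result
\cite[Theorem~4.12]{GN12} is \eqref{1.1} for bounded continuous $f$ and, more
generally, for bounded Borel functions which are continuous almost everywhere
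with respect to two auxiliary measures. They derive trace ideal convergence of
Birman--Schwinger operators, and hence convergence of Fredholm determinants, from
explicit kernels for square roots of Dirichlet resolvents. Other boundary
conditions are reached through Krein-type resolvent formulas. The potential is
then split into its positive and negative parts, so that convergence theorems for
positive measures apply. An abstract version of this method \cite{GN12a} was
later used for coupled boundary conditions by Murphy and Nichols \cite{MN17} and
by Connard, Ingimarson, Nichols, and Paul \cite{CINP22}.

The proof below needs none of the steps just listed. It does keep two ideas from
\cite{GN12}: the factorization of a resolvent difference into Hilbert--Schmidt
operators, and the passage from traces of powers of resolvents to general test
functions by polynomial approximation. The cutoff argument we use is a standard
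commutator computation. Splitting a perturbation into a part of finite rank and a
part of small trace norm goes back to Krein \cite{Kr53}, and related
decompositions underlie the $L^p$-bounds in \cite{CHN01}, \cite{HS02}. The
closest precedent for our Lemma~\ref{l4.1} is the proof of Krein's trace formula
by Potapov, Sukochev, and Zanin \cite{PSZ14}. Building on work of Voiculescu
\cite{Vo87}, they combine convergence of moments with the rank bound for a
sequence of compressions of a fixed pair of operators.

Section~\ref{s2} introduces the operators, their quadratic forms, and their
Green's functions at one energy below all the spectra. Section~\ref{s3} shows
that the resolvents at this energy converge strongly and that their differences
converge in trace norm, for all boundary conditions at once. Section~\ref{s4}
shows that these two properties alone imply \eqref{1.1}. It ends with the changes
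needed for singular potentials and for coupled boundary conditions.
Appendix~\ref{sA} states the classical facts on spectral shift functions that we
use. No result of \cite{GN12} or \cite{GN12a} is assumed.

As for notation, $\|\cdot\|$ and $(\cdot,\cdot)$ denote the Hilbert space norm
and scalar product, and $\|\cdot\|_\infty$ the supremum norm. Scalar products and
forms are linear in the second argument. We regard $L^2((0,R);dx)$ as a subspace
of $L^2((0,\infty);dx)$ by extending functions by zero; derivatives are taken
before this extension. The norm of the Sobolev space $H^1(J)$ is given by
$\|u\|_{H^1(J)}^2=\int_J dx\,(|u|^2+|u'|^2)$. The trace class and the
Hilbert--Schmidt class are denoted by $\cB_1$ and $\cB_2$, and $\chi_S$ is the
characteristic function of a set $S$.

\section{Preliminaries on Quadratic Forms and Green's Functions} \label{s2}

Our standing assumption is
\begin{equation} \label{2.1}
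V\in L^1((0,\infty);dx)\ \text{ real-valued},\qquad \alpha,\beta\in[0,\pi).
\end{equation}
For $R\in[1,\infty]$ and $W\in\{0,V\}$, let $H_R^W$ be the self-adjoint
realization of $-d^2/dx^2+W$ in $L^2((0,R);dx)$ obtained by restricting the
maximal operator by the conditions
\begin{equation} \label{2.2}
\sin(\alpha)u'(0)+\cos(\alpha)u(0)=0,\qquad
\sin(\beta)u'(R)+\cos(\beta)u(R)=0.
\end{equation}
Here and below, conditions and terms at $R$ are omitted if $R=\infty$.

Let $\cD_R$ consist of those $u\in H^1((0,R))$ which satisfy $u(0)=0$ if
$\alpha=0$, and $u(R)=0$ if $\beta=0$. Put $a=\cot(\alpha)$ and $b=\cot(\beta)$,
with $a=0$ if $\alpha=0$ and $b=0$ if $\beta=0$. For $u,w\in\cD_R$, define
\begin{equation} \label{2.3}
Q_R^W(u,w)=\int_0^R dy\,\big[\ol{u'}w'+(W+E)\ol{u}w\big]
-a\,\ol{u(0)}w(0)+b\,\ol{u(R)}w(R),
\end{equation}
where
\[
E=1+M+2M^2,\qquad M=\int_0^\infty dy\,|V(y)|+|a|+|b|.
\]
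Averaging the inequality $|u(x)|^2\leq|u(y)|^2+2\|u\|\|u'\|$ over $y\in(0,1)$
gives
\begin{equation} \label{2.4}
\|u\|_\infty^2\leq\|u\|^2+2\|u\|\|u'\|,\quad u\in\cD_R.
\end{equation}
The terms in $Q_R^W(u,u)$ containing $W$, $a$, and $b$ are therefore bounded in
total by $M\|u\|_\infty^2\leq\frac12\|u'\|^2+(E-1)\|u\|^2$. Thus $Q_R^W$ is a
scalar product on $\cD_R$ equivalent to that of $H^1((0,R))$, and
\begin{equation} \label{2.5}
Q_R^W(u,u)\geq\|u\|^2+\tfrac12\|u'\|^2\geq\tfrac12\|u\|_\infty^2,
\quad u\in\cD_R.
\end{equation}
Integration by parts shows that the self-adjoint operator associated with this
closed form (see \cite[Sect.~VI.2]{Ka80}) is a restriction of $H_R^W+E$, and
hence equal to it. In particular, $H_R^W+E\geq1$. We work with the operators
\begin{equation} \label{2.6}
A_R^W=\big(H_R^W+E\big)^{-1}\oplus0\ \text{ in }\
L^2((0,\infty);dx)=L^2((0,R);dx)\oplus L^2((R,\infty);dx),
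\end{equation}
which satisfy $0\leq A_R^W\leq1$.

Let $0<x<R$. By \eqref{2.5}, the functional $u\mapsto u(x)$ has norm at most
$2^{1/2}$ on the Hilbert space $(\cD_R,Q_R^W)$. The Riesz lemma provides the
Green's function $g_{R,x}^W\in\cD_R$, characterized by
\begin{equation} \label{2.7}
Q_R^W\big(g_{R,x}^W,u\big)=u(x),\quad u\in\cD_R,
\end{equation}
and $Q_R^W(g_{R,x}^W,g_{R,x}^W)\leq2$. We set $g_{R,x}^W=0$ for $x\geq R$. Using
\eqref{2.5}, and taking $u=A_R^Wh$ in \eqref{2.7}, one obtains
\begin{equation} \label{2.8}
\big\|g_{R,x}^W\big\|^2\leq2,\qquad
\big(A_R^Wh\big)(x)=\big(g_{R,x}^W,h\big),\quad x>0,\ h\in L^2((0,\infty);dx).
\end{equation}

\section{Convergence Results at a Single Energy} \label{s3}

We begin with the Green's functions. The boundary condition at $R$ drops out of
the argument because the cutoff function vanishes there.

\begin{lemma} \label{l3.1}
Assume \eqref{2.1}, and let $W\in\{0,V\}$ and $x>0$. Then
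\begin{equation} \label{3.1}
\lim_{R\to\infty}\big\|g_{R,x}^W-g_{\infty,x}^W\big\|=0.
\end{equation}
\end{lemma}

\begin{proof}
We drop the superscript $W$, write $g=g_{\infty,x}$, and take $R\geq x+1$. Let
$\theta$ equal $1$ on $[0,R-1]$, vanish on $[R,\infty)$, and be linear on
$[R-1,R]$. Then $u=\theta g-g_{R,x}$ belongs to $\cD_R$, and $\theta u$, extended
by zero, belongs to $\cD_\infty$. By \eqref{2.7},
\[
Q_R(g_{R,x},u)=u(x)=(\theta u)(x)=Q_\infty(g,\theta u).
\]
Consequently,
\begin{equation} \label{3.2}
Q_R(u,u)=Q_R(\theta g,u)-Q_\infty(g,\theta u)
=\int_{R-1}^R dy\,\big[\ol{g'}u-\ol{g}u'\big],
\end{equation}
since the boundary term at $R$ is zero and all other terms not containing
$\theta'$ cancel. By \eqref{2.5} and the Cauchy--Schwarz inequality,
\[
\tfrac12\|u\|_{H^1((0,R))}^2\leq\|g\|_{H^1((R-1,R))}\,\|u\|_{H^1((0,R))}.
\]
Hence $\|g_{R,x}-g\|\leq\|u\|+\|(1-\theta)g\|\leq3\|g\|_{H^1((R-1,\infty))}$,
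which tends to zero because $g\in H^1((0,\infty))$.
\end{proof}

\begin{lemma} \label{l3.2}
Assume \eqref{2.1}. Then $K_R=A_R^V-A_R^0$ belongs to $\cB_1$ for all
$R\in[1,\infty]$, and
\begin{equation} \label{3.3}
\slim_{R\to\infty}A_R^0=A_\infty^0,\qquad
\lim_{R\to\infty}\|K_R-K_\infty\|_{\cB_1}=0.
\end{equation}
\end{lemma}

\begin{proof}
Let $\phi\in L^2((0,\infty);dx)$ act by multiplication, and let $\{e_k\}$ be an
orthonormal basis of $L^2((0,\infty);dx)$. By \eqref{2.8} and Parseval's
identity,
\[
\big\|\phi A_R^W\big\|_{\cB_2}^2
=\sum_k\int_0^\infty dx\,|\phi(x)|^2\big|\big(g_{R,x}^W,e_k\big)\big|^2
=\int_0^\infty dx\,|\phi(x)|^2\big\|g_{R,x}^W\big\|^2<\infty.
\]
The same computation gives
\begin{equation} \label{3.4}
\big\|\phi A_R^W-\phi A_\infty^W\big\|_{\cB_2}^2
=\int_0^\infty dx\,|\phi(x)|^2\big\|g_{R,x}^W-g_{\infty,x}^W\big\|^2
\underset{R\to\infty}{\longrightarrow}0,
\end{equation}
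by Lemma~\ref{l3.1} and dominated convergence with majorant $8|\phi|^2$.

Choose $\phi=\chi_{(0,L)}$, $L>0$, in \eqref{3.4} and take adjoints. This shows
that $A_R^0h\to A_\infty^0h$ for $h$ of bounded support, and hence for all $h$,
since $0\leq A_R^0\leq1$.

Next, let $h_1,h_2\in L^2((0,\infty);dx)$, and put $u_1=A_R^0h_1$ and
$u_2=A_R^Vh_2$. Then
\begin{align*}
(h_1,K_Rh_2)&=(h_1,u_2)-(u_1,h_2)\\
&=Q_R^0(u_1,u_2)-Q_R^V(u_1,u_2)=-\int_0^\infty dy\,V\ol{u_1}u_2.
\end{align*}
With $v=|V|^{1/2}$, this says that
\begin{equation} \label{3.5}
K_R=-\big(vA_R^0\big)^*\sgn(V)\big(vA_R^V\big).
\end{equation}
Since $\|ST\|_{\cB_1}\leq\|S\|_{\cB_2}\|T\|_{\cB_2}$, the assertions about $K_R$
follow by taking $\phi=v$.
\end{proof}

\section{Weak $L^1$-Convergence of Spectral Shift Functions} \label{s4}

The remaining step is a continuity property of the spectral shift function
$\xi(\,\cdot\,;B,A)$ of two bounded operators, whose definition is recalled in
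Appendix~\ref{sA}.

\begin{lemma} \label{l4.1}
Let $A_n$, $B_n$, $n\in\N\cup\{\infty\}$, be self-adjoint operators in a
separable Hilbert space, with spectra in $[0,1]$ and $K_n=B_n-A_n\in\cB_1$.
Suppose that $A_n\to A_\infty$ strongly and $K_n\to K_\infty$ in $\cB_1$. Then
the functions $\zeta_n=\xi(\,\cdot\,;B_n,A_n)$ satisfy
\begin{equation} \label{4.1}
\lim_{n\to\infty}\int_0^1\zeta_n(t)\,dt\,\varphi(t)
=\int_0^1\zeta_\infty(t)\,dt\,\varphi(t),\quad\varphi\in L^\infty((0,1);dt).
\end{equation}
\end{lemma}

\begin{proof}
We first consider polynomials. By \eqref{A.1}, telescoping, and cyclicity of the
trace,
\begin{equation} \label{4.2}
m\int_0^1\zeta_n(t)\,dt\,t^{m-1}=\tr\big(B_n^m-A_n^m\big)=\tr(K_nT_n),
\quad m\in\N,
\end{equation}
where $T_n=\sum_{j=0}^{m-1}A_n^jB_n^{m-1-j}$. The operators $T_n$ have norm at
most $m$ and converge strongly to $T_\infty$. Let $\{e_k\}$ be an orthonormal
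basis with $K_\infty e_k=\kappa_ke_k$. Then
\[
|\tr(K_nT_n)-\tr(K_\infty T_\infty)|\leq m\|K_n-K_\infty\|_{\cB_1}
+\sum_k|\kappa_k|\,\|(T_n-T_\infty)e_k\|,
\]
and the right-hand side tends to zero because $\sum_k|\kappa_k|<\infty$. Thus
\eqref{4.1} holds for polynomials.

In the general case we may assume $-1\leq\varphi\leq1$. Given $\varepsilon>0$,
choose a self-adjoint operator $F$ of finite rank $r$ with
$\|K_\infty-F\|_{\cB_1}<\varepsilon$, and then $N\in\N$ such that
$\|K_n-F\|_{\cB_1}<\varepsilon$ for $N\leq n\leq\infty$. By
\eqref{A.2}--\eqref{A.4}, for these $n$,
\begin{equation} \label{4.3}
\zeta_n=\xi(\,\cdot\,;A_n+F,A_n)+\xi(\,\cdot\,;A_n+K_n,A_n+F),
\end{equation}
where the first term is bounded in absolute value by $r$ and the second has
$L^1$-norm less than $\varepsilon$. Now choose a polynomial $p$ with
\[
|p|\leq2\ \text{ on }[0,1],\qquad r\int_0^1dt\,|\varphi(t)-p(t)|\leq\varepsilon.
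\]
(Approximate $\varphi$ in $L^1$ by a continuous function with values in $[-1,1]$,
and apply the Weierstrass theorem.) Since $|\varphi-p|\leq3$, \eqref{4.3} yields
\[
\int_0^1dt\,|\zeta_n(t)|\,|\varphi(t)-p(t)|\leq4\varepsilon,
\quad N\leq n\leq\infty.
\]
As \eqref{4.1} holds for $p$, it follows that
$\limsup_{n\to\infty}\big|\int_0^1dt\,(\zeta_n-\zeta_\infty)\varphi\big|
\leq8\varepsilon$, and $\varepsilon$ was arbitrary.
\end{proof}

By Lemma~\ref{l3.2}, the spectral shift functions
\[
\xi_R=\xi\big(\,\cdot\,;H_R^V,H_R^0\big),\quad R\in[1,\infty],
\]
normalized to vanish near $-\infty$, are well defined. We can now prove the main
theorem.

\begin{theorem} \label{t4.2}
Assume \eqref{2.1}. Then
\begin{equation} \label{4.4}
\lim_{R\to\infty}\int_\R\frac{\xi_R(\lambda)\,d\lambda}{\lambda^2+1}\,f(\lambda)
=\int_\R\frac{\xi_\infty(\lambda)\,d\lambda}{\lambda^2+1}\,f(\lambda),
\quad f\in L^\infty(\R;d\lambda).
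\end{equation}
In particular, for every Lebesgue measurable set $S\subseteq\R$,
\begin{equation} \label{4.5}
\lim_{R\to\infty}\int_S\frac{\xi_R(\lambda)\,d\lambda}{\lambda^2+1}
=\int_S\frac{\xi_\infty(\lambda)\,d\lambda}{\lambda^2+1}.
\end{equation}
\end{theorem}

\begin{proof}
Each $\xi_R$ vanishes on $(-\infty,1-E)$. By \eqref{A.6}, the substitution
$t=(\lambda+E)^{-1}$ gives
\begin{equation} \label{4.6}
\int_\R\frac{\xi_R(\lambda)\,d\lambda}{\lambda^2+1}\,f(\lambda)
=-\int_0^1\xi\big(t;A_R^V,A_R^0\big)\,dt\,\varphi(t),\quad R\in[1,\infty],
\end{equation}
where
\[
\varphi(t)=\frac{(\lambda+E)^2}{\lambda^2+1}\,f(\lambda),\qquad\lambda=t^{-1}-E.
\]
The function $\varphi$ is essentially bounded and does not depend on $R$. By
Lemma~\ref{l3.2}, we may apply Lemma~\ref{l4.1} to $A_n=A_{R_n}^0$ and
$B_n=A_{R_n}^V$ for any sequence $R_n\to\infty$. This proves \eqref{4.4}, and
the choice $f=\chi_S$ gives \eqref{4.5}.
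\end{proof}

Theorem~\ref{t4.2} contains all assertions of \cite[Theorem~4.12]{GN12}, without
the conditions imposed there on the discontinuities of $f$ and on the boundary of
$S$. The unweighted statements follow at once.

\begin{corollary} \label{c4.3}
Assume \eqref{2.1}. Then \eqref{1.3} holds for every bounded measurable function
$h$ which vanishes near $+\infty$. In particular, \eqref{1.2} holds.
\end{corollary}

\begin{proof}
Take $f(\lambda)=(\lambda^2+1)h(\lambda)\chi_{[1-E,\infty)}(\lambda)$ in
\eqref{4.4}.
\end{proof}

\begin{remark} \label{r4.4}
For $\alpha=0$, the proof also covers the singular potentials
$V\in L^1((0,\infty);[x/(1+x)]dx)$ mentioned in \cite[Remark~2.8]{GN12}, with
$H_R^V+E$ defined by the form \eqref{2.3}. In this case
$|u(x)|^2\leq x\|u'\|^2$ for $u\in\cD_R$. Choose $\delta\in(0,1)$ with
$\int_0^\delta dx\,x|V(x)|\leq1/4$, and put
\[
M=\int_\delta^\infty dx\,|V(x)|+|b|,\qquad E=1+M+4M^2.
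\]
The terms in $Q_R^W(u,u)$ containing $W$ and $b$ are then bounded by
\[
\tfrac14\|u'\|^2+M\|u\|_\infty^2\leq\tfrac12\|u'\|^2+(E-1)\|u\|^2,
\]
so \eqref{2.5} persists. Moreover, $|u(x)|^2\leq2\min\{x,1\}\,Q_R^W(u,u)$, which
improves the bound in \eqref{2.8} to $\|g_{R,x}^W\|^2\leq2\min\{x,1\}$. Hence
$vA_R^W\in\cB_2$, and \eqref{3.4} holds for $\phi=v$ with the integrable majorant
$8\min\{x,1\}|V(x)|$. The rest of the proof is unchanged.
\end{remark}

\begin{remark} \label{r4.5}
$(i)$ A real-valued integrable background potential $V_0$ can be included.
Replace the two potentials $0$ and $V$ by $V_0$ and $V_0+V$, and add the
$L^1$-norm of $V_0$ to $M$.

$(ii)$ The proof also applies to $V\in L^1(\R;dx)$ and the intervals $(-R,R)$,
with separated conditions or with the coupled conditions of \cite{MN17},
\cite{CINP22}. Write $\gamma u=(u(-R),u(R))$. The form domain then consists of
all $u\in H^1((-R,R))$ with $\gamma u$ in a fixed subspace of $\C^2$, and the
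boundary terms in \eqref{2.3} become $(\gamma u,\Theta\gamma w)_{\C^2}$ for a
fixed Hermitian matrix $\Theta$. It suffices to take
$M=\int_\R dx\,|V(x)|+2\|\Theta\|$, to use the cutoff $\theta(|y|)$ in
Lemma~\ref{l3.1}, and to use $\chi_{(-L,L)}$ in Lemma~\ref{l3.2}.
\end{remark}

\appendix
\section{Classical Facts on Spectral Shift Functions} \label{sA}

We use the following form of Krein's theorem \cite{Kr53}; see
\cite[Sects.~8.2, 8.3]{Ya92} for a proof.

\begin{theorem} \label{tA.1}
Let $A$ and $B$ be bounded self-adjoint operators in a separable Hilbert space
with $B-A\in\cB_1$. Then there is a real-valued function
$\xi(\,\cdot\,;B,A)\in L^1(\R;dt)$, vanishing outside the smallest interval
containing the spectra of $A$ and $B$, such that
\begin{align}
&\tr\big(B^m-A^m\big)=m\int_\R\xi(t;B,A)\,dt\,t^{m-1},\quad m\in\N,
\label{A.1}\\
&\int_\R dt\,|\xi(t;B,A)|\leq\|B-A\|_{\cB_1}, \label{A.2}\\
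&|\xi(t;B,A)|\leq\rank(B-A)\ \text{ for a.e.\ }t\in\R. \label{A.3}
\end{align}
\end{theorem}

An integrable function of compact support is determined by its moments, so
\eqref{A.1} determines $\xi(\,\cdot\,;B,A)$ almost everywhere. It follows that
$\xi(\,\cdot\,;B\oplus0,A\oplus0)=\xi(\,\cdot\,;B,A)$, and that
\begin{equation} \label{A.4}
\xi(\,\cdot\,;B,A)=\xi(\,\cdot\,;C,A)+\xi(\,\cdot\,;B,C)
\end{equation}
for every self-adjoint $C$ with $C-A\in\cB_1$.

Next, let $H_0$ and $H_1$ be self-adjoint with $H_j+E\geq1$, $j=0,1$. Put
$A=(H_0+E)^{-1}$ and $B=(H_1+E)^{-1}$, and suppose that $B-A\in\cB_1$. The
spectral shift function $\xi(\,\cdot\,;H_1,H_0)$ is the unique element of
$L^1(\R;(\lambda^2+1)^{-1}d\lambda)$ which vanishes below the spectra of $H_0$
and $H_1$ and satisfies
\begin{equation} \label{A.5}
\tr\big((H_1-z)^{-1}-(H_0-z)^{-1}\big)
=-\int_\R\frac{\xi(\lambda;H_1,H_0)\,d\lambda}{(\lambda-z)^2},
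\quad z\in\C\setminus[1-E,\infty)
\end{equation}
(see \cite[Ch.~8]{Ya92}). This is also the normalization used in \cite{GN12}. The
two notions are related by the invariance principle,
\begin{equation} \label{A.6}
\xi(\lambda;H_1,H_0)=-\xi\big((\lambda+E)^{-1};B,A\big)
=-\xi\big((\lambda+E)^{-1};B\oplus0,A\oplus0\big)
\end{equation}
for a.e.\ $\lambda>1-E$. Indeed, differentiating \eqref{A.5} $m-1$ times at
$z=-E$ and substituting $t=(\lambda+E)^{-1}$ shows that the function
$-\xi(t^{-1}-E;H_1,H_0)$, $t\in(0,1)$, has the moments prescribed by \eqref{A.1}.

\end{document}
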